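\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Pb}{\overline{\Pi}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xu}{\underline{X}}
\newcommand{\La}{\mathcal{L}^{(\alpha)}}
\newcommand{\Sa}{\mathcal{S}^{(\alpha)}}
\newcommand{\PP}{\overline{\Pi_K*\Pi_K}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}

\title[First passage, uniformly in the time horizon]{First passage of L\'evy processes with exponential tails, uniformly in the time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a L\'evy process $X$ whose L\'evy measure lies in the exponential class $\La$, we give a sharp estimate, in terms of the one-dimensional distributions, of the probability of passing a high level $u$ before time $T$. It is uniform over all $T$ if $EX_1\ne0$, and over $T=O(u)$ if $EX_1=0$. For convolution equivalent L\'evy measures it takes a closed form, which extends Griffin's fixed horizon formula to every horizon in the insurance risk model, the Cram\'er--Lundberg case included. We also show that, within $\La$, the fixed horizon formula characterizes convolution equivalence, and we find the limit law of the passage time and overshoot for growing horizons.
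\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $X=(X_t)_{t\ge0}$ be a real valued L\'evy process with L\'evy measure $\Pi$, and set
\[
\Pb(u)=\Pi((u,\infty)),\qquad \psi(\gamma)=\ln Ee^{\gamma X_1},\qquad \Xb_t=\sup_{s\le t}X_s,\qquad \Xu_t=\inf_{s\le t}X_s .
\]
Fix $\alpha>0$. We write $\Pb\in\La$ if $\Pb$ is positive and
\[
\lim_{u\to\infty}\frac{\Pb(u+x)}{\Pb(u)}=e^{-\alpha x}\qquad\text{for all }x\in\mathbb R .
\]
Let $\Pi_K$ be the restriction of $\Pi$ to $(K,\infty)$. If, moreover, $\overline{\Pi_1*\Pi_1}(u)/\Pb(u)$ has a finite limit, we write $\Pb\in\Sa$ and call $X$ convolution equivalent. In that case $\psi(\alpha)<\infty$ and the limit is $2\int e^{\alpha y}\Pi_1(\dd y)$; see \cite{Cl,FK,G}. The normal inverse Gaussian process belongs to the smaller class, and the variance gamma process only to the larger.

We study the first passage time $\tau(u)=\inf\{t>0:X_t>u\}$. If $X$ is the claim surplus of an insurer with reserve $u$, then $P(\tau(u)<T)$ is the probability of ruin within the horizon $T$. For $\Pb\in\Sa$ and fixed $T$, Braverman and Samorodnitsky \cite{BS} proved that this probability is asymptotically proportional to $\Pb(u)$; see also Braverman \cite{Br}. Griffin \cite{G} identified the constant:
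\begin{equation}\label{Gr}
\lim_{u\to\infty}\frac{P(\tau(u)<T)}{\Pb(u)}=B_\alpha(T),\qquad\text{where } B_\gamma(T)=\int_0^Te^{\psi(\gamma)t}Ee^{\gamma\Xb_{T-t}}\,\dd t .
\end{equation}
He also described the process conditioned on $\tau(u)<T$, a subject pursued in \cite{GR}. Albin and Sund\'en \cite{AS} treated the class $\La$ for fixed $T$, under a further assumption on the marginals of $X$.

When $\psi(\alpha)<0$, \eqref{Gr} holds for $T=\infty$ as well (Kl\"uppelberg, Kyprianou and Maller \cite{KKM}; see also Doney and Griffin \cite{DG}), and so it is uniform in $T$. When $\psi(\alpha)\ge0$ it cannot be uniform, since $B_\alpha(T)\to\infty$, and the known results for growing horizons cover particular ranges. Palmowski and Pistorius \cite{PP} obtained exact asymptotics along rays $u=vT+o(\sqrt T)$, for $v$ inside the range of $\psi'$ and different from a critical slope. This leaves out $T=o(u)$, all $T\le u/\psi'(\alpha-)$, and the transitions between the regimes. Borovkov and Borovkov \cite{BB} went beyond the range of $\psi'$ for random walks whose jump tail is an exponential times an integrable regularly varying function. For subexponential tails, an estimate uniform in $T$ is due to Korshunov \cite{Ko}.

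Our main result is a single estimate which covers the whole class $\La$ and all of these ranges. To state it, let $\lambda(v)$, for $v\ge0$, be the point of $[0,\alpha]$ at which $\gamma\mapsto\gamma v-\psi(\gamma)$ is largest, and put
\begin{equation}\label{theta}
\nu=\sup\{\gamma\in[0,\alpha]:\psi(\gamma)\le0\},\qquad \theta=\theta(u,T)=\max\{\nu,\lambda(u/T)\}.
\end{equation}
Thus $\theta$ is the best exponent in the Lundberg bound $P(\tau(u)<T)\le e^{-\gamma u+T\psi(\gamma)^+}$. Let $\ee(r)$ be an exponential variable of rate $r$, independent of $X$. For $\gamma\ge0$, let $\rho_\gamma$ be the measure on $[0,\infty)$ with
\begin{equation}\label{rhoLT}
\int_{[0,\infty)}e^{-rs}\rho_\gamma(\dd s)=\frac1{Ee^{\gamma\Xu_{\ee(r)}}},\qquad r>0 .
\end{equation}
It is constructed in Section~\ref{s2}.

\begin{theorem}\label{T1}
Assume $\Pb\in\La$. Then, as $u\to\infty$,
\begin{equation}\label{main}
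P(\tau(u)<T)\sim\int_{[0,T)}P(X_{T-s}>u)\,\rho_{\theta(u,T)}(\dd s).
\end{equation}
This holds uniformly in $T\in(0,\infty)$ if $EX_1\neq0$. If $EX_1=0$, it holds uniformly in $T\in(0,Cu]$ for every $C$.
\end{theorem}

No condition is placed on the left tail, and $\psi(\alpha)$ may be infinite. The restriction in the centered case cannot be dropped (Remark~\ref{R0}). Under convolution equivalence the measure $\rho_\theta$ can be eliminated.

\begin{theorem}\label{T2}
Assume $\Pb\in\Sa$ and let $\eps>0$. Then, as $u\to\infty$,
\begin{equation}\label{closed}
P(\tau(u)<T)\sim B_\theta(T)\,\frac{\int_0^TP(X_t>u)\,\dd t}{\int_0^Tte^{\psi(\theta)t}\,\dd t},
\end{equation}
uniformly over those $T$ for which $\theta=\theta(u,T)\ge\eps$. In particular, if $EX_1<0$, then \eqref{closed} is uniform in $T\in(0,\infty)$.
\end{theorem}

For bounded $T$ we have $\theta\to\alpha$, and the fraction in \eqref{closed} is asymptotic to $\Pb(u)$, so \eqref{Gr} is recovered. If $T\to\infty$ in any manner and $\theta\to\vt>0$, we shall see that \eqref{closed} becomes
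\begin{equation}\label{long}
P(\tau(u)<T)\sim\frac{\int_0^TP(X_t>u)\,\dd t}{\int_0^\infty e^{-qs}Ee^{\vt\Xu_s}\,\dd s},\qquad q=\psi(\vt)^+ .
\end{equation}
The probability of ruin is then a constant multiple of the expected time spent above $u$. Like the results of Denisov and Shneer \cite{DS} for the opposite passage problem, these estimates are expressed through the marginals of $X$. Section~\ref{s6} evaluates them in terms of $\Pb$ for a standard family.

Our third result shows that convolution equivalence is the exact condition for \eqref{Gr}. The analogue for $T=\infty$ and $\psi(\alpha)<0$ is in \cite{DG}.

\begin{theorem}\label{T3}
Assume $\Pb\in\La$ and fix $T\in(0,\infty)$. Then
\[
\liminf_{u\to\infty}\frac{P(\tau(u)<T)}{\Pb(u)}=B_\alpha(T)\in(0,\infty],
\]
and the ratio has a finite limit if and only if $\Pb\in\Sa$.
\end{theorem}

We also study the process conditioned on $\tau(u)<T$ when $T\to\infty$. Theorem~\ref{T4} gives its initial behavior and the joint limit law of the passage time and the overshoot. In particular it identifies the long horizon overshoot when $Ee^{\alpha X_1}>1$, which was found in \cite[Section 7]{G} only for subordinators.

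The paper is arranged as follows. Section~\ref{s2} sets up the notation and an identity linking the supremum to the marginals. Section~\ref{s3} proves a ratio limit theorem for $P(X_t>u)$ which is uniform over all $t>0$, and Section~\ref{s4} deduces Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{s5} and applied to insurance risk in Section~\ref{s6}. The conditioned process is the subject of Section~\ref{s7}. The Appendix proves the identities of Section~\ref{s2}.

\section{Notation}\label{s2}

We assume $\Pb\in\La$ throughout. Then $\ln\Pb(u)\sim-\alpha u$, so by \cite[Theorem 25.17]{Sa}, $\psi$ is finite on $[0,\alpha)$ and infinite on $(\alpha,\infty)$. It is smooth and strictly convex on $(0,\alpha)$, with $\psi'(0+)=EX_1\in[-\infty,\infty)$. Hence $\nu>0$ if and only if $EX_1<0$. The function $\lambda$ is the inverse of $\psi'$, extended by the values $0$ and $\alpha$. It is continuous and nondecreasing on $[0,\infty]$, with $\lambda(\infty)=\alpha$. We put
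\[
I(v)=v\lambda(v)-\psi(\lambda(v)),\qquad F(t,u)=P(\Xb_t>u),\qquad G(t,u)=P(X_t>u).
\]
Since $X$ has no fixed jumps, $F(T,u)=P(\tau(u)<T)$ for $u\ge0$. When $\psi(\gamma)<\infty$, $P^\gamma$ denotes the Esscher transform, whose density up to time $t$ is $e^{\gamma X_t-t\psi(\gamma)}$.

Uniform statements are proved along sequences. We let $u\to\infty$, allow $t$ or $T$ to depend on $u$, and pass to subsequences freely. The positive constants $c,C$ may change from line to line.

For $K\ge1$, let $N^K_t$ be the number of jumps larger than $K$ up to time $t$, and let $\Pb_K(x)=\Pb(x\vee K)$. Define $\psi_K$ by
\[
e^{t\psi_K(\gamma)}=E[e^{\gamma X_t};N_t^K=0].
\]
For every $\gamma\ge0$, $\psi_K(\gamma)$ is finite and increases to $\psi(\gamma)$ as $K\to\infty$. The Mecke equations \cite[Chapter 4]{LP} give, for Borel $f\ge0$ with $f(0)=0$ and $0<s\le t$,
\begin{align}
E\Big[\sum_{r\le s}f(\Delta X_r);X_t>u\Big]&=s\int f(y)G(t,u-y)\Pi(\dd y),\label{M1}\\
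E[N_t^K(N_t^K-1);X_t>u]&=t^2E\,\PP(u-X_t),\label{M2}\\
P(N_t^K=n,X_t>u)&=\frac{t^n}{n!}E\big[\overline{\Pi_K^{*n}}(u-X_t);N_t^K=0\big].\label{M3}
\end{align}
If $Y$ is a L\'evy process with $Ee^{\gamma Y_1}<\infty$, where $\gamma>0$, then Markov's inequality applied to $(e^{\gamma Y_t/2}-1)^2$ gives
\begin{equation}\label{tail}
P(Y_t>y)\le C(t\wedge1)e^{Ct-\gamma y},\qquad t>0,\ y\ge1 .
\end{equation}

For $y\in\mathbb R$, let $\sigma_y=\inf\{t\ge0:X_t<-y\}$ and $Z_y=-y-X_{\sigma_y}\ge0$. Define a measure on $[0,\infty)^2$, and for $\gamma>0$ a measure on $[0,\infty)$, by
\[
\Lambda(\dd s,\dd z)=\int_{\mathbb R}P(\sigma_y\in\dd s,Z_y\in\dd z)\,\dd y,\qquad \rho_\gamma(\dd s)=\gamma\int_{z\ge0}e^{-\gamma z}\Lambda(\dd s,\dd z).
\]
The values $y<0$ contribute a unit mass at $0$ to $\rho_\gamma$, so $\rho_\gamma\ge\delta_0$. We set $\rho_0=\delta_0$, and write
\[
a_\gamma(t)=Ee^{\gamma\Xu_t},\qquad g_\gamma(t)=te^{t\psi(\gamma)},\qquad \|\phi\|=\sum_{k\ge0}\sup_{k\le z\le k+1}|\phi(z)| .
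\]
The next lemma is proved in the Appendix. Its first two parts are a form of the Wiener--Hopf factorization in the time domain.

\begin{lemma}\label{L21}
For any L\'evy process, and any $T,\gamma>0$, $u\in\mathbb R$ and Borel $\phi\ge0$,
\begin{align}
\int_u^\infty F(T,y)\,\dd y&=\iint_{s<T}G(T-s,u+z)\Lambda(\dd s,\dd z),\label{ID}\\
\int_{[0,T)}a_\gamma(T-s)\rho_\gamma(\dd s)&=1,\label{inv}\\
\int_{z\ge0}\phi(z)\Lambda(\dd s,\dd z)&\le\gamma^{-1}e^\gamma\|\phi\|\,\rho_\gamma(\dd s).\label{dom}
\end{align}
If $\psi(\gamma)<\infty$, then $\ell_\gamma(t):=e^{-t\psi(\gamma)}Ee^{\gamma\Xb_t}=\int_{[0,t)}e^{-s\psi(\gamma)}\rho_\gamma(\dd s)$ for $t>0$, and
\begin{equation}\label{Brho}
B_\gamma(T)=e^{T\psi(\gamma)}\int_0^T\ell_\gamma(t)\,\dd t=\int_{[0,T)}g_\gamma(T-s)\rho_\gamma(\dd s).
\end{equation}
\end{lemma}

Taking Laplace transforms in \eqref{inv} gives \eqref{rhoLT}. Since $a_\gamma$ is nonincreasing, \eqref{inv} also gives
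\begin{equation}\label{mass}
\rho_\gamma([t,t+1))\le1/a_\gamma(1),\qquad \rho_\gamma([0,T))\le1/a_\gamma(T).
\end{equation}
Applying \eqref{dom} to $\phi(z)=|\gamma' e^{-\gamma'z}-\gamma e^{-\gamma z}|$ shows that, as measures,
\begin{equation}\label{cmp}
|\rho_{\gamma'}-\rho_\gamma|\le C_\eps|\gamma'-\gamma|\,\rho_\gamma\qquad\text{for }\gamma,\gamma'\in[\eps,\alpha].
\end{equation}

\section{A uniform ratio limit theorem}\label{s3}

It is known that $G(t,\cdot)\in\La$ for each fixed $t$; see \cite{AS,WY}. We need to know how $G(t,\cdot)$ decays when $t$ is unrestricted. As in the ratio limit theorems of Stone \cite{St}, a lower bound on the exponential scale allows us to discard exceptional events.

\begin{lemma}\label{L31}
Let $u\to\infty$ and $u/t\to v\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $v=\infty$, then $G(t,u)\ge(t\wedge1)e^{-\alpha u-o(u)}$.
\item[(ii)] If $v<\infty$, then $G(t,u)\ge e^{-tI(v)-o(t)}$.
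\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\delta>0$. With probability $e^{-O(t)}=e^{-o(u)}$ there is no jump below $-1$ up to time $t$. With probability at least $\frac12(t\wedge1)\Pb((1+\delta)u)$ there is a jump above $(1+\delta)u$. The process obtained by deleting all jumps of modulus larger than $1$ has finite variance, so at time $t$ it exceeds $-\delta u$ with probability tending to $1$. These three events are independent and together imply $X_t>u$. Now let $\delta\downarrow0$.

(ii) Cram\'er's theorem on the line, which needs no moment assumption \cite[Theorem 2.2.3]{DZ}, gives $\liminf n^{-1}\ln P(X_n>wn)\ge-I(w)$ for $w>0$. Choose $c$ with $P(\Xu_1\ge-c)>0$, use $G(t,u)\ge G(\lfloor t\rfloor,u+c)P(\Xu_1\ge-c)$, and let $w\downarrow v$.
\end{proof}

\begin{theorem}\label{RT}
For every $A>0$,
\[
\lim_{u\to\infty}\ \sup_{t>0}\ \sup_{|x|\le A}\left|\frac{G(t,u+x)}{G(t,u)}-e^{-\lambda(u/t)x}\right|=0 .
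\]
\end{theorem}

\begin{proof}
By monotonicity in $x$, it suffices to show that $G(t,u+x)/G(t,u)\to e^{-\lambda(v)x}$ for each fixed $x>0$, whenever $u/t\to v\in[0,\infty]$.

\emph{The case $v=\infty$.} For $K\ge1$ let $S^K_t=\sum_{r\le t}(\Delta X_r-K)^+$. The L\'evy process $X-S^K$ has exponential moments of every positive order, and $S^K$ has those of order less than $\alpha$. Fix $\delta>0$. By \eqref{tail} and $t=o(u)$, both
\[
P(X_t-S_t^K>\delta u)\qquad\text{and}\qquad E[S^K_t;S^K_t>(1+\delta)u]
\]
are eventually at most $(t\wedge1)e^{-(\alpha+c)u}$. By Lemma~\ref{L31}(i) they are $o(G(t,u))$. Since $\delta$ is arbitrary,
\begin{equation}\label{SK}
E[S^K_t;X_t>u]\sim uG(t,u).
\end{equation}
The function $f(y)=(y-K)^+G(t,u-y)$ is nondecreasing and left-continuous, and it vanishes on $(-\infty,K]$. By \eqref{M1} and Fubini's theorem,
\[
\frac{E[S^{K+x}_t;X_t>u+x]}{E[S^K_t;X_t>u]}=\frac{\int f(y-x)\Pi(\dd y)}{\int f(y)\Pi(\dd y)}=\frac{\int_{[K,\infty)}\Pb(b+x)\,\dd f(b)}{\int_{[K,\infty)}\Pb(b)\,\dd f(b)} .
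\]
By \eqref{SK}, the left side is asymptotic to $G(t,u+x)/G(t,u)$. The right side lies between the infimum and the supremum of $\Pb(b+x)/\Pb(b)$ over $b\ge K$. Letting $K\to\infty$ gives the limit $e^{-\alpha x}$.

\emph{The case $v<\infty$.} Here $t\to\infty$. Put $\gamma=\lambda(v)$, so that $\psi(\gamma)<\infty$. Let $J\subset(1,\infty)$ be a bounded interval with $\Pi(J)>0$, and let $N$ count the jumps in $J$ up to time $t$. Under $P^\gamma$, $N$ is Poisson with mean $bt$, where $b=\int_Je^{\gamma y}\Pi(\dd y)$. So for every $\eta>0$ and large $u$,
\[
E\big[|N-bt|;|N-bt|>\eta t,X_t>u\big]\le e^{t\psi(\gamma)-\gamma u}E^\gamma\big[|N-bt|;|N-bt|>\eta t\big]\le e^{-tI(v)-ct}.
\]
By Lemma~\ref{L31}(ii), $E[N;X_t>u]\sim btG(t,u)$. By \eqref{M1}, this means that
\[
\int_J\frac{G(t,u-y)}{G(t,u)}\,\Pi(\dd y)\to\int_Je^{\gamma y}\,\Pi(\dd y).
\]
Fix $\delta>0$. Since $\Pb\in\La$, both $(k-\delta,k]$ and $(k,k+\delta]$ have positive $\Pi$-measure for all large real $k$. Taking these intervals for $J$ and using monotonicity in $y$, we find that every limit point of $G(t,u-k)/G(t,u)$ lies in $[e^{\gamma(k-\delta)},e^{\gamma(k+\delta)}]$. The same applies with $u+x$ and $k+x$ in place of $u$ and $k$. On dividing, we see that every limit point of $G(t,u+x)/G(t,u)$ lies in $[e^{-\gamma(x+2\delta)},e^{-\gamma(x-2\delta)}]$. Let $\delta\downarrow0$.
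\end{proof}

\section{First passage time}\label{s4}

Write
\[
H_\gamma(T,u)=\int_{[0,T)}G(T-s,u)\rho_\gamma(\dd s).
\]
In this section $u\to\infty$ and $u/T\to v\in[0,\infty]$, so that $\theta(u,T)\to\vt:=\max\{\nu,\lambda(v)\}$.

Suppose first that $\vt>0$, and fix $0<\eps\le\vt/4$. Call $t\in(0,T]$ \emph{good} if $|\lambda(u/t)-\vt|<\eps$, and \emph{bad} otherwise. We begin by showing that bad times can be ignored.

\begin{lemma}\label{L41}
If $\vt>0$, then for every $x\ge-1$,
\[
\iint_{T-s\ \mathrm{bad}}G(T-s,u+x+z)\Lambda(\dd s,\dd z)+\int_{T-s\ \mathrm{bad}}G(T-s,u)\rho_\vt(\dd s)=o(F(T,u)).
\]
\end{lemma}

\begin{proof}
If $v=\infty$, then eventually there are no bad times. Assume $v<\infty$. Then $T\to\infty$ and $\psi(\vt)<\infty$. Put $q=\psi(\vt)^+$. We claim that
\begin{equation}\label{low}
F(T,u)\ge e^{qT-\vt u-o(u)} .
\end{equation}
We use $F(T,u)\ge G(t,u)$ for a suitable $t\le T$, together with Lemma~\ref{L31}. If $q>0$, then $\vt=\lambda(v)$, and $v>0$ because $\psi(\lambda(0))\le0$; take $t=T$. If $q=0$, then $\vt=\nu$. When $\nu=\alpha$, take $t=1$. When $\nu<\alpha$, we have $\psi(\nu)=0$, and $m=\psi'(\nu)$ is positive and at least $v$. Take $t=T\wedge(u/m)$, so that $u/t\to m$, and note that $I(m)=\nu m$. This proves \eqref{low}.

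Now let $t$ be bad. Put $\gamma=\vt+\eps/2$ if $\lambda(u/t)\ge\vt+\eps$, and $\gamma=\vt-\eps/2$ if $\lambda(u/t)\le\vt-\eps$. Let $p$ be the slope of the chord of $\psi$ between $\vt$ and $\gamma$. In the first case $u/t\ge\psi'(\vt+3\eps/4)>p$, and in the second $u/t\le\psi'(\vt-3\eps/4)<p$. In both cases $|u-pt|\ge c(u+t)$, with $c$ independent of $u$ and $t$. Hence
\[
t\psi(\gamma)-\gamma u=t\psi(\vt)-\vt u-\tfrac\eps2|u-pt|\le qT-\vt u-c(u+t).
\]
By Chernoff's inequality and \eqref{low}, for large $u$, all bad $t$ and all $z\ge-1$,
\[
G(t,u+z)\le Ce^{-cu/2}F(T,u)\,e^{-ct-\vt z/2}.
\]
By \eqref{mass}, applied to $\rho_{\vt/2}$ and $\rho_\vt$, the two integrals are $O(e^{-cu/2}F(T,u))$.
\end{proof}

\begin{prop}\label{P41}
If $\vt>0$, then for every $x\in\mathbb R$,
\[
F(T,u+x)\sim e^{-\vt x}F(T,u)\qquad\text{and}\qquad F(T,u)\sim H_\vt(T,u)\sim H_\theta(T,u).
\]
\end{prop}

\begin{proof}
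If $t$ is good and $w\ge u$, then $\lambda(w/t)\ge3\vt/4$. So by Theorem~\ref{RT}, $G(t,w+1)\le e^{-\vt/2}G(t,w)$ for all such $t$ and $w$ once $u$ is large, and also $G(t,u-1)\le CG(t,u)$. Iterating,
\[
G(t,u+z)\le Ce^{-\vt z/2}G(t,u)\qquad\text{for good $t$ and $z\ge-1$},
\]
where $C$ does not depend on $\eps$. Fix $x\ge-1$ and set
\[
\phi_u(z)=\sup_{t\ \mathrm{good}}\left|\frac{G(t,u+x+z)}{G(t,u)}-e^{-\vt(x+z)}\right|,\qquad z\ge0.
\]
The last bound and Theorem~\ref{RT} show that $\lim_{\eps\downarrow0}\limsup_{u\to\infty}\|\phi_u\|=0$.

Let $R(x)=\int_{u+x}^\infty F(T,y)\,\dd y$. Split the integral in \eqref{ID} according as $T-s$ is good or bad. By \eqref{dom} and Lemma~\ref{L41},
\[
\big|R(x)-\vt^{-1}e^{-\vt x}H_\vt(T,u)\big|\le C\|\phi_u\|H_\vt(T,u)+o(F(T,u)).
\]
Since $F(T,u)\le R(-1)$, the case $x=-1$ gives $F(T,u)=O(H_\vt(T,u))$. Letting $\eps\downarrow0$, we conclude that $R(x)\sim\vt^{-1}e^{-\vt x}H_\vt(T,u)$ for every $x\ge-1$.

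For $x>-1$ and small $h>0$, monotonicity gives
\[
\frac{R(x)-R(x+h)}h\le F(T,u+x)\le\frac{R(x-h)-R(x)}h .
\]
Hence $F(T,u+x)\sim e^{-\vt x}H_\vt(T,u)$. This proves $F\sim H_\vt$, and the first assertion for $x\ge0$. For $x<0$, replace $u$ by $u+x$. Finally, $H_\vt\sim H_\theta$ by \eqref{cmp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Only the case $\vt=0$ remains. Then $\nu=0$ and $v\le EX_1$. If $EX_1=0$ this is excluded by $T\le Cu$, so $EX_1>0$ and $\Xu_\infty$ is finite. We argue as Willekens \cite{Wi} does. By the strong Markov property and Theorem~\ref{RT}, for every $c>0$,
\[
F(T,u)P(\Xu_\infty\ge-c)\le G(T,u-c)\sim G(T,u)\le F(T,u).
\]
Thus $F(T,u)\sim G(T,u)$. Moreover, $\rho_\theta\ge\delta_0$ and \eqref{mass} give
\[
G(T,u)\le H_\theta(T,u)\le F(T,u)/Ee^{\theta\Xu_\infty},
\]
and $Ee^{\theta\Xu_\infty}\to1$ because $\theta\to0$.
\end{proof}

\begin{remark}\label{R0}
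Suppose $EX_1=0$ and $EX_1^2<\infty$. Fix $u$ and let $T\to\infty$. Then $P(\tau(u)<T)\to1$. On the other hand $\theta=O(1/T)$ and $\Xu_T/\sqrt T$ is tight, so $\rho_\theta([0,T))\to1$ by \eqref{mass}. The right side of \eqref{main} therefore tends to $\lim_T G(T,u)=1/2$. So \eqref{main} is not uniform over all $T$ in this case. We do not treat centered processes with $T/u\to\infty$.
\end{remark}

\section{The convolution equivalent case}\label{s5}

Since $\Pb\in\La$, for each $K\ge1$ we have
\[
\overline{\Pi_1*\Pi_1}(u)=\PP(u)+\Big(2\int_{(1,K]}e^{\alpha y}\Pi(\dd y)+o(1)\Big)\Pb(u).
\]
This yields the familiar criterion
\begin{equation}\label{crit}
\Pb\in\Sa\quad\Longleftrightarrow\quad\lim_{K\to\infty}\limsup_{u\to\infty}\frac{\PP(u)}{\Pb(u)}=0 .
\end{equation}
Our use of convolution equivalence rests on the following bound for the number of large jumps. It holds for all $t$ and $u$.

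\begin{lemma}\label{L51}
Assume $\Pb\in\Sa$. There are finite constants $\eps_K$, $K\ge1$, with $\eps_K\to0$ as $K\to\infty$, such that for all $t>0$ and $u\in\mathbb R$,
\[
E[N_t^K\mid X_t>u]\le1+\eps_Kt,\qquad E[N_t^K(N_t^K-1)\mid X_t>u]\le\eps_Kt(1+\eps_Kt).
\]
\end{lemma}

\begin{proof}
Let $\eps_K=\sup_{x\in\mathbb R}\PP(x)/\Pb_K(x)$. The ratio is constant on $(-\infty,K]$, so the supremum may be taken over $x\ge K$. As $\PP(x)$ is nonincreasing in $K$, \eqref{crit} gives $\eps_K\to0$. Each $\eps_K$ is finite by the definition of $\Sa$.

Write $N=N_t^K$, and let $E'$ be expectation given $X_t>u$. By \eqref{M1}, $E[N;X_t>u]=tE\Pb_K(u-X_t)$. Comparing with \eqref{M2} gives $E'N(N-1)\le\eps_Kt\,E'N$. Hence $(E'N)^2\le E'N^2\le(1+\eps_Kt)E'N$, and both bounds follow.
\end{proof}

We first consider bounded times. For fixed $t$, \eqref{fix} below is due to Sgibnev \cite{Sg}.

\begin{lemma}\label{L52}
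For $K\ge1$ and $L>0$, uniformly in $t\in(0,L]$ as $u\to\infty$,
\begin{equation}\label{one}
P(N_t^K\le1,X_t>u)\sim te^{t\psi_K(\alpha)}\Pb(u).
\end{equation}
If $\Pb\in\Sa$, then, also uniformly in $t\in(0,L]$,
\begin{equation}\label{fix}
G(t,u)\sim g_\alpha(t)\Pb(u).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{tail} to $X$ with its jumps above $K$ deleted. This gives $P(N_t^K=0,X_t>u)=o(t\Pb(u))$. By \eqref{M3},
\[
P(N_t^K=1,X_t>u)=tE[\Pb_K(u-X_t);N_t^K=0].
\]
The ratio $\Pb_K(u-y)/\Pb(u)$ tends to $e^{\alpha y}$ uniformly on every half-line $y\le A$. For $u\ge K$ it is at most $C^{1+y^+}$, since $\Pb_K(w-1)\le C\Pb_K(w)$ for all $w$. Also, $E[e^{\gamma X_t};N_t^K=0]$ is bounded on $t\le L$ for every $\gamma\ge0$. This proves \eqref{one}. Under $\Sa$, Lemma~\ref{L51} gives $P(N^K_t\ge2\mid X_t>u)\le\eps_KL(1+\eps_KL)$, and \eqref{fix} follows on letting $K\to\infty$.
\end{proof}

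For large times we need a ratio limit theorem in the time variable.

\begin{lemma}\label{L53}
Assume $\Pb\in\Sa$ and fix $s>0$. If $u\to\infty$ and $t\to\infty$ in any manner, then
\[
\frac{G(t,u)}{G(t-s,u)}-e^{s\psi(\lambda(u/t))}\to0 .
\]
\end{lemma}

\begin{proof}
We may assume $u/t\to v\in[0,\infty]$. Put $\gamma=\lambda(v)$. By \eqref{M1} and Lemma~\ref{L51},
\begin{equation}\label{early}
P(N_s^K\ge1\mid X_t>u)\le\frac st\,E[N_t^K\mid X_t>u]\le\frac st+s\eps_K .
\end{equation}
The same two results give $r\Pb(1)G(r,w-1)\le(1+\eps_1r)G(r,w)$ for all $r>0$ and $w\in\mathbb R$. Hence $G(t-s,u-y)\le C^{1+y^+}G(t-s,u)$ for all $y$, once $t\ge s+1$. By Theorem~\ref{RT} and dominated convergence,
\[
\frac{P(N_s^K=0,X_t>u)}{G(t-s,u)}=E\left[\frac{G(t-s,u-X_s)}{G(t-s,u)};N_s^K=0\right]\to e^{s\psi_K(\gamma)} .
\]
Combine this with \eqref{early} and let $K\to\infty$.
\end{proof}

\begin{prop}\label{P51}
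Assume $\Pb\in\Sa$. Let $u,T\to\infty$ with $\theta(u,T)\to\vt>0$, and put $q=\psi(\vt)^+$. Then for every $s\ge0$,
\begin{equation}\label{time}
F(T-s,u)\sim e^{-qs}F(T,u),
\end{equation}
and for large $u$,
\begin{equation}\label{geo}
F(T-s,u)\le Ce^{-qs/2}F(T,u)\qquad\text{for all }0\le s\le T .
\end{equation}
Furthermore, \eqref{long} holds.
\end{prop}

\begin{proof}
We may assume $u/T\to v$. If $\psi(\alpha)<0$, then $q=0$ and
\[
\lim_{u\to\infty}\frac{P(\tau(u)<\infty)}{\Pb(u)}=\frac{Ee^{\alpha\Xb_\infty}}{-\psi(\alpha)}=\lim_{L\to\infty}B_\alpha(L)<\infty;
\]
see \cite{KKM,DG} and \cite[Section 4]{G}. By \eqref{Gr} and monotonicity in $T$, both sides of \eqref{time} are then asymptotic to $P(\tau(u)<\infty)$.

Suppose $\psi(\alpha)\ge0$, so that $q=\psi(\vt)$. For each $L$, eventually $F(T,u)\ge G(L,u)$, so \eqref{fix} gives $\Pb(u)=o(F(T,u))$. The quantities $H_\vt(T,u)$ and $H_\vt(T-s,u)$ are the integrals of $G(t,u)$ and $G(t-s,u)$ against $\rho_\vt(\dd r)$, where $t=T-r$ and $G(t,u)=0$ for $t\le0$. We split the range of $t$ into three parts.

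By \eqref{fix} and \eqref{mass}, the times $t\le L$ contribute $O(\Pb(u))=o(F(T,u))$ to each integral. Bad times contribute $o(F(T,u))$ to each, by Lemma~\ref{L41} and the inequality $G(t-s,u)P(X_s\ge0)\le G(t,u)$. For good times $t>L$, Lemma~\ref{L53} shows that $G(t,u)/G(t-s,u)$ is as close to $e^{qs}$ as we wish, provided $\eps$ is small and $L$ and $u$ are large. Now \eqref{time} follows from Proposition~\ref{P41}, applied to the horizons $T$ and $T-s$.

The bound \eqref{geo} is trivial if $q=0$. Let $q>0$, and take any sequence $0<t\le T-1$. Along a subsequence, $\theta(u,t)\to\vt'\ge\vt$. Since $F(t+1,u)\ge EF(t,u-X_1)$, Proposition~\ref{P41} and Fatou's lemma give
\[
\liminf F(t+1,u)/F(t,u)\ge e^{\psi(\vt')}\ge e^q .
\]
So for large $u$ we have $F(t,u)\le e^{-q/2}F(t+1,u)$ for all $t\le T-1$, and \eqref{geo} follows.

Finally, \eqref{inv} and Fubini's theorem give
\begin{equation}\label{occ}
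\int_0^TG(t,u)\,\dd t=\int_0^Ta_\vt(s)H_\vt(T-s,u)\,\dd s .
\end{equation}
For large $u$ and all $t\le T$ we have $\theta(u,t)\ge\vt/2$. Hence $H_\vt(t,u)\le CF(t,u)$, by Proposition~\ref{P41} and \eqref{cmp}. The function $e^{-qs/2}a_\vt(s)$ is integrable. This is clear if $q>0$, while if $q=0$ then $\vt=\nu$ and
\begin{equation}\label{aint}
a_\nu(s)\le Ee^{\nu X_s/2}=e^{s\psi(\nu/2)},\qquad\text{with }\psi(\nu/2)<0 .
\end{equation}
Divide \eqref{occ} by $F(T,u)$. Dominated convergence, with \eqref{time} and \eqref{geo}, gives \eqref{long}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose first that $T$ is bounded, so that $\theta\to\alpha$. By Proposition~\ref{P41}, \eqref{fix} and \eqref{Brho}, $F(T,u)\sim B_\alpha(T)\Pb(u)$. Also $g_\theta/g_\alpha\to1$ uniformly on $(0,T]$, so $B_\theta(T)\sim B_\alpha(T)$ by \eqref{cmp} and \eqref{Brho}. By \eqref{fix}, the fraction in \eqref{closed} is asymptotic to $\Pb(u)$. This proves \eqref{closed}.

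Now let $T\to\infty$ and $\theta\to\vt>0$. By \eqref{inv} and \eqref{Brho},
\[
\frac1{B_\theta(T)}\int_0^Tg_\theta(t)\,\dd t=\int_0^Ta_\theta(s)\frac{B_\theta(T-s)}{B_\theta(T)}\,\dd s .
\]
In view of \eqref{long}, we must show that this tends to $\int_0^\infty e^{-qs}a_\vt(s)\,\dd s$. Both $B_\theta(t)$ and $e^{-t\psi(\theta)}B_\theta(t)$ increase with $t$. So the integrand is at most $a_\nu(s)e^{-qs/2}$ for large $u$, and this is integrable by \eqref{aint}. It remains to check that $B_\theta(T-s)/B_\theta(T)\to e^{-qs}$.

If $\psi(\alpha)<0$, this holds because $\theta=\alpha$ and $B_\alpha$ has a finite limit. Otherwise $\psi(\theta)\ge0$, and by \eqref{Brho} it suffices to show that $\ell_\theta(T)=o(\int_0^T\ell_\theta)$. The function $\ell_\theta$ is nondecreasing and at least $1$, and by \eqref{mass} it grows by at most $C=1/a_\alpha(1)$ on each unit interval. So for every integer $L\le T$,
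\[
\ell_\theta(T)\le\frac1L\int_0^T\ell_\theta(t)\,\dd t+CL\le\Big(\frac1L+\frac{CL}T\Big)\int_0^T\ell_\theta(t)\,\dd t,
\]
which is enough.
\end{proof}

In the next proof, the weights come from the work on lower limits in \cite{FK,DFK}. The corresponding statements for the marginal $G(T,\cdot)$ alone are studied in \cite{SW,WY}.

\begin{proof}[Proof of Theorem~\ref{T3}]
By Proposition~\ref{P41}, $F(T,u)\sim H_\alpha(T,u)$. Letting $K\to\infty$ in \eqref{one} gives
\begin{equation}\label{lb}
\liminf_{u\to\infty}G(t,u)/\Pb(u)\ge g_\alpha(t),\qquad t>0.
\end{equation}
If $\psi(\alpha)=\infty$, the ratio in the theorem therefore tends to $\infty=B_\alpha(T)$, and $\Pb\notin\Sa$. So assume $\psi(\alpha)<\infty$. By Fatou's lemma and \eqref{Brho}, the lower limit is at least $B_\alpha(T)$.

We next show that equality holds in \eqref{lb} for $t=T$. If not, there is $b>g_\alpha(T)$ such that $G(T,x)\ge b\Pb(x)$ for all large $x$. Fix $\delta>0$, and for $0<\eps<1$ put
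\[
w(x)=\exp\{\alpha x+\eps(x^+\wedge A)\},\qquad \phi(x)=w(x)-e^{\alpha x}.
\]
Here $A$ is chosen so that $\int\phi\,\dd\Pi_1=\delta$, which is possible because $\psi(\alpha+\eps)=\infty$. The function $\phi$ is nonnegative and nondecreasing, and it tends to $0$ locally uniformly as $\eps\to0$. Hence
\[
E\phi(X_T)=\int G(T,x)\,\dd\phi(x)\ge b\delta-o(1)\qquad\text{as }\eps\to0 .
\]
On the other hand, $w(x+y)\le w(x)w(y)$. If $Y$ is $X$ with its jumps above $1$ deleted, it follows that
\[
Ew(X_T)\le Ew(Y_T)\exp\Big\{T\int(w-1)\,\dd\Pi_1\Big\}\to e^{T\psi(\alpha)+T\delta}\qquad\text{as }\eps\to0 .
\]
Thus $b\delta\le e^{T\psi(\alpha)}(e^{T\delta}-1)$, which is false for small $\delta$.

So $G(T,u_n)\sim g_\alpha(T)\Pb(u_n)$ for some $u_n\to\infty$. By Theorem~\ref{RT}, the same holds along $u_n-c$. Choose $c$ with $p=P(\Xu_T\ge-c)>0$. For all $t\le T$, by \eqref{one},
\[
pP(N^K_t\ge2,X_t>u_n)\le P(N^K_T\ge2,X_T>u_n-c)=\big(g_\alpha(T)-Te^{T\psi_K(\alpha)}+o(1)\big)\Pb(u_n-c).
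\]
Letting $K\to\infty$ and using \eqref{one} again, we see that $G(t,u_n)/\Pb(u_n)\to g_\alpha(t)$ uniformly in $t\le T$. Hence $F(T,u_n)/\Pb(u_n)\to B_\alpha(T)$, and the lower limit is identified.

If $\Pb\in\Sa$, the limit exists by \eqref{Gr}. Conversely, suppose it exists, so that it equals $B_\alpha(T)$. Fatou's lemma for the measure $\rho_\alpha-\delta_0\ge0$, together with \eqref{lb}, then gives $\limsup G(T,u)/\Pb(u)\le g_\alpha(T)$. By \eqref{one},
\[
\lim_{K\to\infty}\limsup_{u\to\infty}P(N_T^K\ge2,X_T>u)/\Pb(u)=0 .
\]
By \eqref{M3}, this probability is at least $\frac12T^2P(X_T\ge-c,N^1_T=0)\,\PP(u+c)$. Taking $c$ large and applying \eqref{crit} shows that $\Pb\in\Sa$.
\end{proof}

\section{An application to insurance risk}\label{s6}

In risk theory one assumes the net profit condition $EX_1<0$. Theorems~\ref{T1} and~\ref{T2} then apply to every horizon. Consider in particular the boundary case $\Pb\in\Sa$ and $Ee^{\alpha X_1}=1$, in which the Lundberg exponent equals $\alpha$. Here $\theta=\alpha$ for all $u$ and $T$. Whenever $u,T\to\infty$, \eqref{long} gives
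\[
P(\tau(u)<T)\sim\frac{\int_0^TP(X_t>u)\,\dd t}{\int_0^\infty Ee^{\alpha\Xu_s}\,\dd s},\qquad
P(\tau(u)<T\mid\tau(u)<\infty)\sim\frac{\int_0^TP(X_t>u)\,\dd t}{\int_0^\infty P(X_t>u)\,\dd t}.
\]
We do not need $E(X_1e^{\alpha X_1})<\infty$. Segerdahl's normal approximation \cite[Chapter V]{AA} has an additive error $o(e^{-\alpha u})$, which for short horizons can exceed the probability itself. In the estimates above the relative error tends to $0$.

The next result makes \eqref{closed} explicit and shows how far \eqref{Gr} extends. It applies, for example, to CGMY processes with index in $(1,2)$. The estimate \eqref{marg} for the marginals is a continuous time analogue of results in \cite{BB}, and it can also be obtained from the local theorem of Wu and Xu \cite{WX}. We give a short direct proof.

\begin{prop}\label{P61}
Suppose $V(u)=e^{\alpha u}\Pb(u)$ is regularly varying with index $-\kappa$, where $\kappa>2$, and $\psi(\alpha)\ge0$. Let $m=\psi'(\alpha-)\in(0,\infty)$ and $0<\eta<1$. Then, uniformly in $0<T\le(1-\eta)u/m$,
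\[
P(\tau(u)<T)\sim B_\alpha(T)\,e^{-\alpha u}\,\frac{\int_0^Tg_\alpha(t)V(u-mt)\,\dd t}{\int_0^Tg_\alpha(t)\,\dd t}.
\]
In this range, $P(\tau(u)<T)\sim B_\alpha(T)\Pb(u)$ if and only if $T=o(u)$.
\end{prop}

\begin{proof}
It is well known that $\Pb\in\Sa$; see \cite{Cl}. In the stated range $\theta=\alpha$. By Theorem~\ref{T2}, the first assertion will follow if, uniformly in $0<t\le(1-\eta)u/m$,
\begin{equation}\label{marg}
G(t,u)\sim te^{t\psi(\alpha)-\alpha u}V(u-mt).
\end{equation}
By \eqref{fix} we may assume $t\ge1$. Let $K=\delta u$ with $0<\delta<\eta$, let $N=N_t^K$, and let $W(x)=e^{\alpha x}\Pb_K(x)$. Then $W\le CV(u)$. Under $P^\alpha$, $(X_t-mt)/u\to0$ in probability, so by \eqref{M1} and bounded convergence,
\[
E[N;X_t>u]=te^{t\psi(\alpha)-\alpha u}E^\alpha W(u-X_t)\sim te^{t\psi(\alpha)-\alpha u}V(u-mt).
\]
Similarly, by \eqref{M2},
\[
E[N(N-1);X_t>u]\le Cte^{t\psi(\alpha)-\alpha u}V(u)\cdot t\int e^{\alpha y}\Pi_K(\dd y),
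\]
and the last factor tends to $0$ because $m<\infty$.

It remains to bound $P(N=0,X_t>u)$. Choose $p\in(1,2]$ with $p<\kappa-1$, so that $\int y^pe^{\alpha y}\Pi_1(\dd y)<\infty$. Since $e^x-1-x\le x^pe^x$ for $x\ge0$, the L\'evy--Khintchine formula gives
\[
\psi_K(\alpha+h)\le\psi(\alpha)+hm+Ch^pe^{hK},\qquad 0<h\le1,
\]
with $C$ independent of $K$. Take $h=A(\ln u)/u$ with $A\eta>\kappa$, and take $\delta$ so small that $A\delta<p-1$. Then $th^pe^{hK}\to0$, and Chernoff's inequality yields
\[
P(N=0,X_t>u)\le Ce^{t\psi(\alpha)-\alpha u}u^{-A\eta}.
\]
This is negligible, and \eqref{marg} follows.

For the last assertion, suppose $T/u\to w$. The ratio of $P(\tau(u)<T)$ to $B_\alpha(T)\Pb(u)$ tends to $(1-mw)^{-\kappa}$ if $\psi(\alpha)>0$, and to $2\int_0^1x(1-mwx)^{-\kappa}\,\dd x$ if $\psi(\alpha)=0$. Either limit equals $1$ only when $w=0$.
\end{proof}

\section{The conditioned process, the passage time and the overshoot}\label{s7}

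Let $P^{(u,T)}=P(\,\cdot\mid\tau(u)<T)$, and let $O_u=X_{\tau(u)}-u$ be the overshoot. For fixed $T$, the functional limit theorem of \cite{G} describes the conditioned path as an Esscher transform of $X$, followed by one large jump to a neighborhood of $u$. The following result applies to growing horizons, whether or not passage is caused by a single jump. We set $\ee(0)=\infty$.

\begin{theorem}\label{T4}
Assume $\Pb\in\Sa$. Let $u,T\to\infty$ with $\theta(u,T)\to\vt>0$, and put $q=\psi(\vt)^+$.
\begin{enumerate}
\item[(i)] If $\psi(\alpha)\ge0$, then for every $s>0$ the law of $(X_t)_{t\le s}$ under $P^{(u,T)}$ converges in total variation to its law under $P^\vt$.
\item[(ii)] Under $P^{(u,T)}$, the pair $(T-\tau(u),O_u)$ converges in distribution on $[0,\infty]\times[0,\infty)$ to $(\ee(q),O)$. Here $O$ is independent of $\ee(q)$, and
\begin{equation}\label{over}
Ee^{-\beta O}=\frac{\vt}{\vt+\beta}\cdot\frac1{Ee^{-\beta\Xb_{\ee(q)}}},\qquad\beta>0 .
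\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $q=\psi(\vt)$. On $\{\Xb_s\le u\}$, the density of the conditioned law of $(X_t)_{t\le s}$ with respect to its law under $P$ is $F(T-s,u-X_s)/F(T,u)$. By Propositions~\ref{P41} and~\ref{P51}, the density converges almost surely to $e^{\vt X_s-s\psi(\vt)}$. Apply Scheff\'e's lemma.

(ii) Fix $\beta>0$, and let $\widehat\rho$ be the measure $\rho_\beta$ constructed from $-X$. Put
\[
D(t)=E[e^{-\beta(\Xb_t-u)};\tau(u)<t],\qquad M(\dd r)=E[e^{-\beta O_u};\tau(u)\in\dd r].
\]
By the strong Markov property, $D(t)=\int_{[0,t)}Ee^{-\beta\Xb_{t-r}}M(\dd r)$. Hence \eqref{inv}, applied to $-X$, gives
\[
M([0,T))=\int_{[0,T)}D(T-s)\,\widehat\rho(\dd s).
\]
This is a time domain form of an identity in \cite{AK}. By Proposition~\ref{P41}, the conditional law of $\Xb_{T-s}-u$, given that it is positive, tends to the exponential law of rate $\vt$. Together with \eqref{time}, this gives
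\[
\frac{D(T-s)}{F(T,u)}\to\frac{\vt}{\vt+\beta}\,e^{-qs}.
\]
By \eqref{geo}, the left side is at most $Ce^{-qs/2}$. This bound is $\widehat\rho$-integrable by \eqref{mass}; note that $\Xb_\infty$ is finite when $q=0$. By dominated convergence and \eqref{rhoLT} for $-X$, the ratio $M([0,T))/F(T,u)$ tends to the right side of \eqref{over}, which we call $\Phi(\beta)$.

Applying this to the horizon $T-s$, and using \eqref{time} once more, we get
\[
E^{(u,T)}[e^{-\beta O_u};T-\tau(u)>s]=\frac{M([0,T-s))}{F(T,u)}\to e^{-qs}\Phi(\beta)\qquad\text{for all }s\ge0.
\]
Since $\Phi(0+)=1$, the continuity theorem for Laplace transforms completes the proof.
\end{proof}

Formula \eqref{over} says that the sum of $O$ and an independent copy of $\Xb_{\ee(q)}$ is exponential with rate $\vt$. If $T\to\infty$ slowly enough, then $\vt=\alpha$. So by a diagonal argument, the fixed horizon limit law of the overshoot found in \cite{G} converges weakly, as $T\to\infty$, to the law \eqref{over} with $\vt=\alpha$ and $q=\psi(\alpha)^+$. This holds whatever the value of $Ee^{\alpha X_1}$.

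\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{L21}]
Almost surely $X$ does not jump at time $T$, and then $\sigma_y<T$ if and only if $y<-\Xu_T$. On this event, let $X'$ be the process $X_{\sigma_y+\cdot}-X_{\sigma_y}$, which is a copy of $X$ independent of $(\sigma_y,Z_y)$. Then
\[
X_T+y=X'_{T-\sigma_y}-Z_y,\qquad \Xu_T+y=\Xu'_{T-\sigma_y}-Z_y .
\]
By duality, $\Xb_T$ has the same law as $X_T-\Xu_T$; see \cite[Proposition VI.3]{Be}. Taking expectations in the pathwise identities
\[
(X_T-\Xu_T-u)^+=\int_{\mathbb R}\mathbf 1\{\sigma_y<T,\ X_T+y>u\}\,\dd y,\qquad
1=\gamma\int_{\mathbb R}\mathbf 1\{\sigma_y<T\}\,e^{\gamma(\Xu_T+y)}\,\dd y
\]
gives \eqref{ID} and \eqref{inv}.

If $Z_y>k$, then $\sigma_{y+k}=\sigma_y$ and $Z_{y+k}=Z_y-k$. Since Lebesgue measure is translation invariant, for every Borel set $J$ and every integer $k\ge1$,
\[
\Lambda(J\times(k,k+1])\le\Lambda(J\times[0,1])\le\gamma^{-1}e^\gamma\rho_\gamma(J).
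\]
Summing over the unit intervals gives \eqref{dom}.

Finally, multiply \eqref{ID} by $\gamma^2e^{\gamma u}$ and integrate over $u\in\mathbb R$. The result is
\[
Ee^{\gamma\Xb_T}=\int_{[0,T)}e^{(T-s)\psi(\gamma)}\rho_\gamma(\dd s),
\]
which is the formula for $\ell_\gamma$. The first equality in \eqref{Brho} is a change of variable, and the second follows from Fubini's theorem.
\end{proof}

\end{document}
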